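# Optimal uniqueness for FROG: one delay for bandlimited signals, two without a bandlimit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendory, Edidin and Eldar proved that a generic $B$-bandlimited signal is determined by $3B$ FROG measurements. We prove that $2B-1$ measurements suffice, all taken at zero delay. We also remove the bandlimit: for $N\ge5$, a generic signal in $\mathbb C^N$ is determined by $2N$ measurements at two delays. Both counts are exactly optimal, the first for $B\ge4$.

## 1. Introduction

Let $\omega=e^{2\pi i/N}$, and index signals $x\in\mathbb C^N$ modulo $N$. The FROG measurement at frequency $k$ and delay $s$ is
$$I_x(k,s)=\Big|\sum_{n=0}^{N-1}x_nx_{n+s}\,\omega^{-kn}\Big|^2 .$$
The FROG trace with step $L$ uses the delays $0,L,2L,\dots$. *Generic* means outside the zero set of a nonzero real polynomial.

### Previous results

The following uniqueness results hold for generic signals, up to trivial ambiguities.

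- Bendory, Sidorenko and Eldar [4] treated bandlimited signals, using all $N^2$ measurements and the power spectrum.
- Bendory, Edidin and Eldar [3] showed that $3B$ measurements suffice for $B$-bandlimited signals if $B\le N/2$ and $N/L\ge4$. If $N/L\ge3$, then $2B$ measurements together with the power spectrum suffice. They left necessary conditions open. The survey [2] reports the same $3B$ bound.
- Li, Ma and Han [7] showed that $3N/2+1$ measurements suffice for analytic signals of even length, if $L$ is odd and $\lceil N/L\rceil\ge5$.

To my knowledge these are the best known results for the discrete problem. All assume that about half of the spectrum vanishes.

### New results

A $B$-bandlimited signal whose band starts at $b$ has the form $x_n=\omega^{bn}p(\omega^n)$. Here $p=\sum_j a_jz^j$ belongs to the space $P_d$ of polynomials of degree at most $d=B-1$. If $2B-1\le N$, then
$$I_x(2b+k,s)=N^2\big|[z^k]\,p(z)p(\omega^sz)\big|^2\qquad(0\le k\le 2d),$$
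and the other measurements vanish. The trivial ambiguities of [3] form the group $G_{\rm band}$ generated by conjugation of the coefficients and the maps $p(z)\mapsto\alpha p(\beta z)$ with $|\alpha|=|\beta|=1$.

**Theorem 1.** *Let $2B-1\le N$ and fix the band. A generic $B$-bandlimited signal is determined up to $G_{\rm band}$ by the $2B-1$ measurements $I_x(2b+k,0)$, $0\le k\le 2B-2$. Equivalently, a generic $p\in P_d$ is determined up to $G_{\rm band}$ by the moduli of the coefficients of $p^2$.*

There is no condition on $L$, and the power spectrum is not used.

For unrestricted signals, let $G_{\rm all}$ be generated by global phases, cyclic shifts, the reflection $x^*_n=\overline{x_{-n}}$ and, for even $N$, the map $x_n\mapsto(-1)^nx_n$. This group preserves every $I_x(k,s)$.

**Theorem 2.** *Let $N\ge5$ and $\gcd(s,N)=1$. A generic $x\in\mathbb C^N$ is determined up to $G_{\rm all}$ by the $2N$ measurements $I_x(k,0)$ and $I_x(k,s)$, $0\le k<N$.*

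**Theorem 3 (optimality).**

*(a) Let $B\ge4$ and $2B-1\le N$. Fix at most $2B-2$ measurements, each a FROG measurement or an entry of the power spectrum. Then a generic $B$-bandlimited signal is not determined by them up to $G_{\rm band}$.*

*(b) Let $N\ge5$, and fix at most $2N-1$ FROG measurements. Then a generic $x\in\mathbb C^N$ is not determined by them up to $G_{\rm all}$.*

A signal of even length $N=2d$ is *analytic* if $x_n=p(\omega^n)$ with $p\in P_d$ and $a_0,a_d$ real.

**Corollary 4.** *Let $N\ge6$ be even and let $s$ be odd. A generic analytic signal is determined among analytic signals, up to sign, cyclic shift and reflection, by the $N+1$ measurements $I_x(k,0)$, $0\le k<N$, and $I_x(0,s)$.*

**Remarks.**

1. If $B\le N/2$, the band need not be known in Theorem 1. For generic $x$ the measurements are nonzero on an arc of $2B-1<N$ frequencies. This fixes $2b$ modulo $N$, so it fixes the band up to the symmetry $x_n\mapsto(-1)^nx_n$.
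2. Genericity is needed when $B\ge4$. The whole trace of $a_0+a_1z+a_3z^3$ depends only on the three moduli $|a_j|$.
3. We do not treat general bands with $(N+1)/2<B<N$, or unrestricted signals with $\gcd(L,N)>1$. We give no reconstruction algorithm.

### Method and credit

The proofs do not use the recursion of [3, 7]. We show that the measurement map is an immersion modulo symmetries outside a set of codimension two. We then construct one signal that is uniquely determined, and use analytic continuation to pass to generic signals.

Passing from one good signal to generic signals appears, in a different form, in Edidin [6]. Computing ranks by treating a vector and its conjugate as independent is standard; see for example [1]. Theorem 3 adapts to a quotient Mikhalkin's observation [8] that the amoeba map of a half-dimensional variety has degree zero. The analogous threshold for linear phase retrieval was determined by Xu [9].

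## 2. General principles

In this section $(V,G)$ is $(P_d,G_{\rm band})$ with $d\ge3$, or $(\mathbb C^N,G_{\rm all})$ with $N\ge5$. Put
$$n=\dim_{\mathbb C}V,\qquad r=\dim G,\qquad m=2n-r.$$
Thus $m=2B-2$ in the first case and $m=2N-1$ in the second. In both cases $n\ge r+2$. The identity component $T$ of $G$ is a torus of diagonal unitary matrices.

We use standard facts about semialgebraic sets [5]. Such a set with empty interior lies in a real hypersurface. A closed one of codimension at least two does not disconnect a connected open set.

We also use the following observation. Let $T'$ be a torus of diagonal unitary matrices, and let $A$ be antilinear with $At=t^{-1}A$ for all $t\in T'$. If $Aw=t^2w$, then $A$ fixes $tw$. Since every element of $T'$ is a square,
$$\{w:Aw\in T'w\}\subset T'\cdot\operatorname{Fix}(A).\tag{1}$$
The subspace $\operatorname{Fix}(A)$ is totally real. It therefore meets a complex variety of dimension $n$ in real dimension at most $n$.

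It follows that the points of $V$ with nontrivial stabilizer form a set of dimension at most $2n-2$. Indeed, those fixed by an antilinear element form a set of dimension at most $n+r$, by (1). Those fixed by a nontrivial linear element lie in finitely many proper complex subspaces. For $G_{\rm band}$ these are $a_0=0$ and $a_1=0$. For $G_{\rm all}$ they are the eigenspaces of finitely many nonscalar maps.

**Proposition 5.** *Let $\Phi:V\to\mathbb R^M$ be a proper, $G$-invariant, real polynomial map. Assume:*

*(a) the set where $\operatorname{rank}d\Phi<m$ has real codimension at least two;*

*(b) some $x^0$ has trivial stabilizer, $\operatorname{rank}d\Phi(x^0)=m$, and $\Phi^{-1}(\Phi(x^0))=Gx^0$.*

*Then $\Phi^{-1}(\Phi(x))=Gx$ for generic $x$.*

*Proof.* By invariance, the rank of $d\Phi$ never exceeds $m$. Let $\Sigma$ be the closed set where the rank is below $m$ or the stabilizer is nontrivial. Then $\dim\Sigma\le2n-2$.

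All orbits have dimension $r$, except possibly those of vectors with at most one nonzero coordinate. Such vectors have an image of dimension at most $1$. Hence the closed set $E=\Phi(\Sigma)$ has dimension at most $m-2$. Off $\Sigma$ the fibres of $\Phi$ have dimension $r$, so $\dim\Phi^{-1}(E)\le2n-2$.

Therefore $U=V\setminus\Phi^{-1}(E)$ is open, dense and connected. It contains $x^0$, by (b). The quotient $Q=U/G$ is a connected real-analytic $m$-manifold, and $\Phi$ induces a proper analytic immersion $\phi:Q\to\mathbb R^M\setminus E$.

Let $q_1,\dots,q_l$ be a fibre of $\phi$. Over a small ball about its image, $Q$ splits into disjoint neighbourhoods of the $q_i$. These embed as connected closed analytic $m$-dimensional submanifolds $Y_1,\dots,Y_l$ of the ball. By the identity theorem, either $Y_i=Y_j$ or $Y_i\cap Y_j$ is nowhere dense in $Y_i$.

Let $\nu(q)$ count the points in the fibre of $q$ whose image germ equals that of $q$. By the preceding paragraph, $\nu$ is locally constant. It equals $1$ at the class of $x^0$, so it equals $1$ on all of $Q$.

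Thus the $Y_i$ are always distinct, and the points whose fibre contains a second orbit form a set with empty interior. This set is semialgebraic, so it lies in a real hypersurface. ∎

**Checking (a).** Let $*$ be an antilinear involution of $V$. Let $\Psi$ be a complex polynomial map on $V\times V$ such that $\Psi(x,x^*)=\Phi(x)$, up to a nonzero constant factor in each coordinate. The set $\{(x,x^*)\}$ is a real form of $V\times V$, so
$$\operatorname{rank}_{\mathbb R}d\Phi(x)=\operatorname{rank}_{\mathbb C}d\Psi(x,x^*).$$
Hence (a) holds if
$$D=\{\operatorname{rank}d\Psi<m\}$$
contains no complex hypersurface.

To check (b) we use a perturbation lemma.

**Lemma 6.** *Let $\Theta_\varepsilon\to\Theta_0$ in $C^1$ near a compact set $K$. Suppose that a finite set $Z$ is a fibre of $\Theta_0|_K$, that $\Theta_0$ is an immersion at each point of $Z$, and that each $\Theta_\varepsilon$ is constant on $Z$. Then for small $\varepsilon$, the set $Z$ is a fibre of $\Theta_\varepsilon|_K$, and $\Theta_\varepsilon$ is an immersion at its points.*

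*Proof.* Each point of $Z$ has a fixed neighbourhood on which $\Theta_\varepsilon$ is an injective immersion for all small $\varepsilon$. On the rest of $K$, the map $\Theta_0$ stays a positive distance from $\Theta_0(Z)$. ∎

### Proof of Theorem 3

Repeating measurements if necessary, write $\Phi=(|h_1|^2,\dots,|h_m|^2)$. The $h_i$ are complex polynomials whose moduli are $G$-invariant. If the generic rank of $d\Phi$ is below $m$, then generic fibres have dimension greater than $r$, and we are done. So assume the generic rank is $m$.

Put $h=(h_1,\dots,h_m)$. At a generic point, $\ker dh$ is a complex subspace of $\ker d\Phi$. The latter is the tangent space of the $T$-orbit, which is totally real. So $dh$ is generically injective, and $W=\overline{h(V)}\subset\mathbb C^m$ is a variety of dimension $n$.

Two polynomials with the same modulus differ by a unimodular constant. Hence $h$ intertwines the action of $G$ with that of a compact group $\Gamma$ on $\mathbb C^m$. Each element of $\Gamma$ is a diagonal unitary map, possibly composed with conjugation. Since $dh$ is generically injective, $\dim\Gamma=r$. The linear elements of $\Gamma$ act freely on $W_0=W\cap(\mathbb C^*)^m$.

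Let $\Sigma\subset W_0$ consist of the singular points, the points in the closure of $W\setminus h(V)$, and the points with nontrivial stabilizer. It is closed and $\Gamma$-invariant. By (1),
$$\dim_{\mathbb R}\Sigma\le\max(2n-2,\,n+r)=2n-2.$$
The map $\mu:W_0\to\mathbb R_{>0}^m$, $\mu(w)=(|w_i|^2)_i$, is proper and constant on the $r$-dimensional orbits of $\Gamma$. So $\mu(\Sigma)$ is closed of dimension at most $m-2$, and $\Omega=\mathbb R^m_{>0}\setminus\mu(\Sigma)$ is connected. We obtain a proper smooth map of $m$-manifolds
$$\mu^{-1}(\Omega)/\Gamma\longrightarrow\Omega .$$

This map misses an open set. Indeed, $n<m$, so some nonzero polynomial vanishes on $W$. On an open set of moduli $(|w_i|)$, a vertex monomial of its Newton polytope dominates all other terms together, and the polynomial cannot vanish there.

The degree modulo $2$ is therefore zero, and every regular value has an even number of preimages. Since $\Phi$ has generic rank $m$, the semialgebraic Sard theorem shows that $\Phi(x)$ is a regular value in $\Omega$ for generic $x$. Its fibre then contains a second $\Gamma$-orbit. That orbit lies in $h(V)$, so it comes from a second $G$-orbit. ∎

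## 3. One delay: proof of Theorem 1

Write $c_k(p)=[z^k]p^2$ and $\Phi(p)=(|c_k(p)|^2)_{k=0}^{2d}$.

If $d\le2$, the data of a generic $p$ give every $|a_j|$. For $d=2$ they also give $\operatorname{Re}(a_0a_2\bar a_1^2)$. These quantities determine the orbit.

Now let $d\ge3$. The map $\Phi$ is proper, because on the unit circle with normalized measure
$$\sum_k|c_k|^2=\int|p|^4\ge\Big(\sum_j|a_j|^2\Big)^2.$$
We verify the two conditions of Proposition 5, with $m=2d$.

### 3.1 Condition (a)

Take $\Psi(p,q)=(c_k(p)c_k(q))_k$, with $*$ the conjugation of coefficients. A pair $(\xi,\upsilon)\in P_d^2$ lies in $\ker d\Psi(p,q)$ exactly when
$$c_k(q)\,[z^k](p\xi)+c_k(p)\,[z^k](q\upsilon)=0\qquad(0\le k\le2d).\tag{2}$$
The pairs $(p,-q)$ and $(zp',-zq')$ are always solutions.

Let $q=\sum q_jz^j$ be the Taylor polynomial of degree $d$ of $\sqrt{1-z}$. Its nonconstant coefficients are negative, so
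$$c_0(q)=1,\quad c_1(q)=-1,\quad c_2(q)=\dots=c_d(q)=0,\quad c_k(q)>0\ \ (d<k\le2d).$$
Since $q_0q_1\ne0$, the two trivial solutions let us normalize $\upsilon_0=\upsilon_1=0$. Then $(p,q)\notin D$ exactly when zero is the only normalized solution.

Suppose $c_2(p)\cdots c_{d-1}(p)\neq0$. Equations (2) for $2\le k<d$ give $\upsilon=\tau z^d$. The equations for $k=0,1$ and $k>d$ become
$$[z^0](p\xi)=[z^1](p\xi)=0,\qquad [z^k](p\xi)=-\tau\,\frac{c_k(p)\,q_{k-d}}{c_k(q)}\quad(d<k\le2d).\tag{3}$$

*The case $c_d(p)\ne0$.* The equation for $k=d$ gives $\tau=0$. So $p\xi$ involves only the powers $z^2,\dots,z^d$. If $\xi\ne0$, this forces $\deg p-\operatorname{ord}_0p\le d-2$. That condition defines a set of codimension two in $P_d$.

*The case $c_d(p)=0$.* For $2\le k\le 2d-2$, the quadratic forms $c_k$ have rank at least three, so they are irreducible. No two of them are proportional. We claim that (3) forces $(\xi,\tau)=0$ at a general point of the quadric $c_d=0$. This is a Zariski-open condition on the linear system (3), so one point of the quadric suffices.

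Write $f^{\rm rev}=z^df(1/z)$ and take $p=q^{\rm rev}$. Then $c_{2d}(p)=1$, $c_{2d-1}(p)=-1$, and $c_k(p)=0$ for $d\le k\le2d-2$. System (3) says
$$\xi_0=\xi_1=0,\qquad q\,\xi^{\rm rev}\equiv-\frac{\tau}{q_d}\Big(1-\frac z2\Big)\pmod{z^d}.$$
Put $e_j=[z^j](1-z)^{-1/2}$. Then
$$0=\xi_1=[z^{d-1}]\xi^{\rm rev}=-\frac\tau{q_d}\Big(e_{d-1}-\frac{e_{d-2}}2\Big).$$
For $d\ge3$ we have $e_{d-1}/e_{d-2}=(2d-3)/(2d-2)>1/2$. Hence $\tau=0$, and then $\xi=0$. This proves the claim.

Together, the two cases show that the only irreducible hypersurfaces that can lie in $\{p:(p,q)\in D\}$ are $c_2=0,\dots,c_{d-1}=0$. In particular $D\ne P_d^2$.

Suppose that $D$ has a hypersurface component $\{F=0\}$, with $F$ irreducible. The connected group of substitutions $p\mapsto\lambda p(\rho z)$, with $\lambda,\rho\in\mathbb C^*$, preserves $D$ and hence this component. So $F$ is homogeneous in $p$. It is also weighted homogeneous in $p$, of some weight $w$, when $a_j$ has weight $j$.

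By the above, $F(\cdot,q)$ is a nonzero constant times a product of $e$ factors from $c_2,\dots,c_{d-1}$, where $2e=\deg_pF$. Since $c_k$ has weight $k$, we get $w\le(d-1)e$.

The set $D$ is also invariant under simultaneous reversal of both polynomials. So $F(\cdot,q^{\rm rev})$ is a nonzero constant times a product of $e$ factors from $c_{d+1},\dots,c_{2d-2}$. This gives $w\ge(d+1)e$.

Hence $e=0$, and $F$ does not depend on its first argument. Since $D$ is symmetric in the two arguments, $F$ is constant. This contradiction proves (a).

### 3.2 Condition (b)

For a polynomial with all $a_j\neq0$, put
$$u_j=a_{j-1}a_{j+1}/a_j^2\quad(1\le j\le d-1),\qquad u_0=u_d=0.$$
Then $(a_0,a_1,u_1,\dots,u_{d-1})$ are coordinates. The ratios $a_{j-l}a_{j+l}/a_j^2$ and $a_{j-l}a_{j+1+l}/(a_ja_{j+1})$ are monomials in $u$, of degrees $l^2$ and $l(l+1)$. Therefore
$$c_{2j}=a_j^2E_j,\qquad c_{2j+1}=2a_ja_{j+1}J_j,$$
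where $E_j$ and $J_j$ are polynomials in $u$ with real coefficients, and
$$E_j=1+2u_j+O(|u|^4),\qquad J_j=1+u_ju_{j+1}+O(|u|^6),\qquad E_0=E_d=1.$$

For small $u$, consider the following functions of the data:
$$R_j=\frac{|c_{2j-2}c_{2j+2}|}{|c_{2j}|^2}=|u_j|^2\,\frac{|E_{j-1}E_{j+1}|}{|E_j|^2}\qquad(1\le j<d),$$
$$S_j=\sum_{l=0}^{j-1}(-1)^l\log\frac{4|c_{2l}c_{2l+2}|}{|c_{2l+1}|^2}=(-1)^{j-1}\log|E_j|-2\sum_{l=0}^{j-1}(-1)^l\log|J_l|\qquad(1\le j\le d).$$
Set $u=\varepsilon\zeta$ and
$$\Theta_\varepsilon(\zeta)=\big((\varepsilon^{-2}R_j)_{j<d},\ (\varepsilon^{-1}S_j)_{j<d},\ \varepsilon^{-2}S_d\big).$$
Near $K=\{\max_j|\zeta_j|\le2\}$, these maps converge in $C^1$ to
$$\Theta_0(\zeta)=\Big((|\zeta_j|^2)_j,\ \big(2(-1)^{j-1}\operatorname{Re}\zeta_j\big)_j,\ -2\sum_{l=1}^{d-2}(-1)^l\operatorname{Re}(\zeta_l\zeta_{l+1})\Big).$$

Choose signs $\sigma_j$ with $\sigma_l\sigma_{l+1}=(-1)^l$, and put $\zeta^0=i\sigma$. If $\Theta_0(\zeta)=\Theta_0(\zeta^0)$, then $\zeta=i\sigma'$ for a sign vector $\sigma'$ with
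$$\sum_{l=1}^{d-2}(-1)^l\sigma'_l\sigma'_{l+1}=d-2.$$
Every summand must equal $1$, so $\sigma'=\pm\sigma$. The fibre is thus $Z=\{\zeta^0,\overline{\zeta^0}\}$. The map $\Theta_0$ is an immersion there, since $\operatorname{Im}\zeta_j^0\ne0$. Each $\Theta_\varepsilon$ is invariant under conjugation, so Lemma 6 applies.

Let $p_\varepsilon$ have $a_0=a_1=1$ and $u=\varepsilon\zeta^0$. Then $|a_j|=\varepsilon^{j(j-1)/2}$. We must show that, for small $\varepsilon$, every polynomial with the same data lies in the region covered by Lemma 6.

Take any sequence $\varepsilon\to0$ and any $\tilde p_\varepsilon\in P_d$ with $\Phi(\tilde p_\varepsilon)=\Phi(p_\varepsilon)$. Fix $0\le j\le d$ and put $\rho=\varepsilon^{1/2-j}$. The coefficient of $z^l$ in $p_\varepsilon(\rho z)/(a_j\rho^j)$ has modulus $\varepsilon^{(l-j)^2/2}$, so this polynomial tends to $z^j$.

The data of $\tilde p_\varepsilon(\rho z)/(a_j\rho^j)$ therefore tend to those of $z^j$. By properness these polynomials are bounded. The square of any limit point is a unimodular multiple of $z^{2j}$, so the limit point is a unimodular multiple of $z^j$.

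Since $j$ was arbitrary, all coefficients of $\tilde p_\varepsilon$ are eventually nonzero. Since $u_j$ is invariant under these rescalings, $u_j(\tilde p_\varepsilon)\to0$ for every $j$. Equality of the $R_j$ now gives $|u_j(\tilde p_\varepsilon)|/\varepsilon\to1$.

So for small $\varepsilon$, every $\tilde p$ with the data of $p_\varepsilon$ satisfies $u(\tilde p)/\varepsilon\in K$. By Lemma 6, $u(\tilde p)$ equals $u(p_\varepsilon)$ or its conjugate. The values $|c_0|,|c_1|$ fix $|a_0|,|a_1|$. Hence $\tilde p\in G_{\rm band}\,p_\varepsilon$.

Near $p_\varepsilon$, the functions $|a_0|$, $|a_1|$ and $\Theta_\varepsilon$ are smooth functions of $\Phi$, of joint rank $2+2(d-1)=2d$. The stabilizer of $p_\varepsilon$ is trivial, because $a_0a_1\ne0$ and $u_1\notin\mathbb R$. This proves (b), and with it Theorem 1. ∎

## 4. Two delays: proof of Theorem 2

The reindexing $n\mapsto sn$ preserves $G_{\rm all}$ and reduces the theorem to $s=1$. Put
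$$v_n=x_nx_{n+1},\qquad f_k(x)=\sum_nx_n^2\omega^{-kn},\qquad g_k(x)=\sum_nv_n\omega^{-kn}.$$
The map $\Phi=(|f_k|^2,|g_k|^2)_k$ is proper, since $\sum|f_k|^2=N\sum|x_n|^4$. We apply Proposition 5 with $m=2N-1$. Write $\eta=e^{\pi i/N}$, and write $H=N/2$ when $N$ is even.

### 4.1 Condition (a)

We have $f_k(x^*)=\overline{f_k(x)}$ and $g_k(x^*)=\omega^k\overline{g_k(x)}$. So we may take
$$\Psi(x,y)=\big(f_k(x)f_k(y),\ g_k(x)g_k(y)\big)_k.$$
Step 2 below exhibits a nonzero minor, so $D$ is a proper subvariety. Let $F$ be a squarefree equation of the union of its hypersurface components, with $F=1$ if there are none. We show that $F$ is constant.

**Step 1: $N$ divides $\deg_xF$.** Let $(Sx)_n=x_{n+1}$ and $(Mx)_n=\omega^nx_n$. Each of the substitutions
$$(x,y)\mapsto(\lambda x,y),\qquad(x,y)\mapsto(Sx,y),\qquad(x,y)\mapsto(Mx,My)$$
only rescales and permutes the coordinates of $\Psi$. Each therefore multiplies $F$ by a constant. In particular $F$ is homogeneous in $x$, and the commutator of the last two substitutions fixes $F$. Since $SM=\omega MS$, we get $F(\omega x,y)=F(x,y)$, which proves the claim.

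**Step 2: a minor on a slice.** Fix $y_n=\eta^n$ for $0\le n<N$. Then $y_ny_{n+1}=\eta\omega^n$, except for a change of sign at $n=N-1$. Hence
$$f_l(y)=N\delta_{l1},\qquad g_l(y)=-2\eta\,\omega^{l-1}\mu_l,$$
where $\mu_l=1$ for $l\ne1$ and $\mu_1=\mu:=1-N/2$. Note that $|\mu|>1$.

For variations of $y$ use the basis $\upsilon^{(k)}_n=y_n\omega^{(k-1)n}$. It satisfies
$$df_l(y)\upsilon^{(k)}=2N\delta_{kl},\qquad dg_l(y)\upsilon^{(k)}=(1+\omega^{k-1})\,g_{l-k+1}(y).\tag{4}$$

For $l\neq1$, the $f_l$-row of $d\Psi(x,y)$ has the single entry $2Nf_l(x)$, in column $\upsilon^{(l)}$. Since every $g_l(y)$ is nonzero, constant invertible row operations turn the $x$-parts of the $g$-rows into $dv_0,\dots,dv_{N-1}$.

Delete the last of these rows and the column $\upsilon^{(1)}$. The resulting minor is a nonzero constant times $\det(df_1,dv_0,\dots,dv_{N-2})\prod_{l\ne1}f_l(x)$. Using $dv_n=v_n(dx_n/x_n+dx_{n+1}/x_{n+1})$, we find
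$$\det(df_1,dv_0,\dots,dv_{N-2})=\pm2x_1\cdots x_{N-2}\,h(x),\qquad h(x)=\sum_{n=0}^{N-1}(-1)^n\omega^{-n}x_n^2.$$
The polynomial $F$ divides every minor of order $2N-1$. Therefore
$$F(\cdot,y)\quad\text{divides}\quad x_1\cdots x_{N-2}\;h\prod_{l\ne1}f_l.\tag{5}$$

The factors displayed in (5) are irreducible. By Step 1, $S$ permutes the irreducible factors of $F(\cdot,y)$. Since $x_0$ is not a factor, no $x_n$ is.

For odd $N$, the $f_l$ are eigenvectors of $S$ but $h$ is not. So $h\circ S$ is proportional to no factor in (5), and $h$ is not a factor of $F(\cdot,y)$. For even $N$, we have $h=f_{H+1}$.

**Step 3: $f_k$ is not a factor of $F(\cdot,y)$ if $\omega^{k-1}\neq\pm1$.** It suffices to find $x$ with $f_k(x)=0$ and $(x,y)\notin D$. Work in the hyperplane $x_0=0$. There $f_k$ is still irreducible, and it is not proportional to $h$ or to any other $f_l$.

On this hyperplane consider the cubic
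$$C(x)=x_{-1}(\mu g_k-g_1)-x_1(\mu\omega^{-k}g_k-\omega^{-1}g_1).$$
Its coefficient of $x_{-2}x_{-1}^2$ is $\mu\omega^{2k}-\omega^2\ne0$. It contains no pure cube $x_n^3$, whereas $f_k$ times any nonzero linear form does. So $f_k$ does not divide $C$. We can therefore choose $x$ with
$$x_0=f_k(x)=0,\qquad C(x)\,h(x)\prod_{n\ne0}x_n\prod_{l\ne k}f_l(x)\neq0.$$

Let $(\xi,\upsilon)\in\ker d\Psi(x,y)$. The vector $(x,-y)$ is in the kernel, and $y=\upsilon^{(1)}$. Subtracting a multiple of it, we may assume that $\upsilon$ has no $\upsilon^{(1)}$-component. The $f_l$-rows with $l\neq1,k$ then give $\upsilon=\tau\upsilon^{(k)}$.

Put $\tau'=-\tau(1+\omega^{1-k})$. By (4), the $g$-rows say
$$dg_l(x)\xi=\tau'\,g_l(x)\,\mu_{l-k+1}/\mu_l.$$
Inverting the Fourier transform gives
$$x_{n+1}\xi_n+x_n\xi_{n+1}=\tau'\Big(v_n+\frac{\mu-1}{N\mu}\big(\mu g_k(x)\omega^{kn}-g_1(x)\omega^n\big)\Big).$$
For $n=0$ and $n=-1$ we have $v_n=0$, and the left sides are $x_1\xi_0$ and $x_{-1}\xi_0$. Eliminating $\xi_0$ gives $\tau'C(x)=0$. Hence $\tau=0$.

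The same equations now give $\xi_0=0$ and $\xi_n=c(-1)^nx_n$ for $1\le n<N$, with $c$ a constant. The $f_1$-row gives $c\,h(x)=0$, so $\xi=0$. Thus the kernel is one-dimensional, and $(x,y)\notin D$.

**Conclusion.** For odd $N$, the polynomial $F(\cdot,y)$ is a nonzero constant. For even $N$, it divides $h^2$. In both cases $\deg_xF\le4<N$, so $\deg_xF=0$ by Step 1. Since $\Psi$ is symmetric in its two arguments, $F$ is constant. This proves (a).

### 4.2 Condition (b)

Define weights $w_1=12$ and $w_a=16$ for $2\le a<N$, except that $w_H=17$ and $w_{H+1}=15$ when $N$ is even. For $\varphi\in(\mathbb R/2\pi\mathbb Z)^{N-1}$ and small $\varepsilon>0$, put
$$t_a=\varepsilon^{w_a}e^{i\varphi_a},\qquad x(\varphi)_n=\Big(1+\sum_{a=1}^{N-1}t_a\omega^{an}\Big)^{1/2},$$
with the principal square root. Then $f_0=N$ and $f_a=Nt_a$. The shift acts on this family by $\varphi_a\mapsto\varphi_a+2\pi a/N$, and the reflection acts by $\varphi\mapsto-\varphi$. We also set $t_N=1$ and $w_N=\varphi_N=0$.

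**Reduction to this family.** Suppose $x'\in\mathbb C^N$ has the same data as $x(\varphi)$. After a global phase change, $f_0(x')=N$. The values $|f_a|$ then show that $x'_n=\sigma_nx(\varphi')_n$ for some $\varphi'$ and some signs $\sigma_n$. Comparing $|g_0|$ gives
$$\Big|\sum_n\sigma_n\sigma_{n+1}\Big|=N+o(1),$$
uniformly as $\varepsilon\to0$. For small $\varepsilon$, the product $\sigma_n\sigma_{n+1}$ must be independent of $n$. So $\sigma$ is constant or alternating, and $x'\in G_{\rm all}\,x(\varphi')$.

It remains to recover $\varphi$ from the $|g_k|$.

**Expansion of the data.** We use
$$\sqrt{(1+X)(1+Y)}=1+\tfrac12(X+Y)-\tfrac18(X-Y)^2+\cdots.$$
Put $\kappa_k=\cos(\pi k/N)$ and $s_a=\sin(\pi a/N)$. For $1\le k\le N$ we obtain
$$\frac{\eta^{-k}g_k}{N}=\kappa_kt_k+Q_k,\qquad Q_k=\frac12\sum_{\substack{1\le a,b<N\\ a+b\equiv k\ (N)}}\eta^{a+b-k}s_as_b\,t_at_b+O(\varepsilon^{36}).\tag{6}$$
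Here $\eta^{a+b-k}=\pm1$ and $s_as_b>0$. Everything is analytic in $(\varepsilon,\varphi)$, so the limits below hold in $C^1$.

Define
$$\alpha_k=\varphi_k-\varphi_{k-1}-\varphi_1\qquad(2\le k\le N).$$
The map $\varphi\mapsto\alpha$ is a covering of tori whose fibres are the shift orbits. There are three kinds of frequency.

*(i) $2\le k\le N$ and $k\ne N/2$.* The pair $\{1,k-1\}$ contributes to $Q_k$ at order $e_k=w_1+w_{k-1}\in[24,29]$. Every other pair has order at least $30$. Since $\kappa_k\neq0$ and $e_k>w_k$, the quantity
$$\varepsilon^{-w_k-e_k}\big(|g_k/N|^2-\kappa_k^2\varepsilon^{2w_k}\big)$$
tends to a nonzero constant times $\cos\alpha_k$.

*(ii) $N$ even and $k=H$.* Here $\kappa_H=0$ and $H\ge3$. The pair $\{1,H-1\}$ has order $28$, the pair $\{H+1,N-1\}$ has order $31$, and any other pair has order $32$. Subtract from $|g_H|^2$ its leading term, which is a constant times $\varepsilon^{56}$, and divide by $\varepsilon^{59}$. The limit is a nonzero constant times
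$$\cos(\varphi_{H+1}+\varphi_{N-1}-\varphi_1-\varphi_{H-1})=\cos(\alpha_H+\alpha_{H+1}-\alpha_N).$$

*(iii) $k=1$.* All pairs $\{a,N+1-a\}$ have order $32$ and the same sign in (6). So $\varepsilon^{-44}(|g_1/N|^2-\kappa_1^2\varepsilon^{24})$ tends to a nonzero constant times
$$\Lambda=\sum_{a=2}^{\lfloor(N+1)/2\rfloor}\lambda_a\cos\chi_a,\qquad\lambda_a>0,$$
where
$$\chi_a=\varphi_a+\varphi_{N+1-a}-\varphi_1=(\alpha_2+\dots+\alpha_a)-(\alpha_{N+2-a}+\dots+\alpha_N).$$

Make the unimodular change of coordinates $\beta_k=\alpha_k$, except that $\beta_H=\alpha_H+\alpha_{H+1}-\alpha_N$ for even $N$. We have produced maps $\Theta_\varepsilon(\varphi)$, each a function of the data, that converge in $C^1$ on the whole torus to
$$\Theta_0=(\cos\beta_2,\dots,\cos\beta_N,\Lambda(\beta)).$$

**The last coordinate fixes the signs.** We claim that if $\Lambda(\sigma\beta)\equiv\Lambda(\beta)$ for a sign vector $\sigma=(\sigma_2,\dots,\sigma_N)$, then $\sigma$ is constant. Consider the supports of the linear forms $\chi_a$ in the coordinates $\beta$.

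- For odd $N$, the form $\chi_{(N+1)/2}$ involves every coordinate.
- For even $N$, the forms $\chi_a$ with $a<H$ do not involve $\alpha_H$, so their expressions are unchanged. We have
$$\chi_2=\beta_2-\beta_N,\qquad \chi_H=(\beta_2+\dots+\beta_H)-(\beta_{H+1}+\dots+\beta_{N-1}).$$

In both cases the supports of the $\chi_a$ are pairwise distinct. Sign changes preserve supports, so uniqueness of Fourier coefficients gives $\chi_a(\sigma\beta)=\pm\chi_a(\beta)$ for each $a$. Hence $\sigma$ is constant on each support. The forms listed above then show that $\sigma$ is constant, as claimed.

We can therefore choose $\beta^0$ such that all $\sin\beta_k^0\ne0$, and $\Lambda(\sigma\beta^0)\ne\Lambda(\beta^0)$ for every nonconstant $\sigma$. Let $\varphi^0$ lie over $\beta^0$.

The fibre $Z$ of $\Theta_0$ through $\varphi^0$ is the preimage of $\{\pm\beta^0\}$. This is exactly the orbit of $\varphi^0$ under shifts and reflection, so each $\Theta_\varepsilon$ is constant on $Z$. Also $\Theta_0$ is an immersion at the points of $Z$. By Lemma 6 and the reduction above, for small $\varepsilon$ the fibre of $\Phi$ through $x^0=x(\varphi^0)$ is $G_{\rm all}\,x^0$.

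Near $x^0$, the moduli and arguments of $f_0$ and of the ratios $f_a/f_0$ are coordinates on $\mathbb C^N$. The $N$ moduli are smooth functions of $\Phi$. With these fixed, $\Theta_\varepsilon$ has rank $N-1$ in $\varphi$. Hence $d\Phi(x^0)$ has rank $2N-1$.

Finally, suppose an element of $G_{\rm all}$ fixes $x^0$. Since $x^0$ is close to the constant signal $1$, the element has no alternating factor, and its global phase $\lambda$ is close to $1$. The equality $f_0=N$ gives $\lambda^2=1$, so $\lambda=1$. A reflection is excluded because $\beta^0\ne-\beta^0$, and a nontrivial shift changes $\varphi_1$. So the stabilizer is trivial. This proves (b), and with it Theorem 2. ∎

## 5. Analytic signals: proof of Corollary 4

Let $d=N/2\ge3$, and use the notation of Section 3. The measurements give $|c_1|,\dots,|c_{2d-1}|$, together with $a_0^2+a_d^2$ and $|a_0^2-a_d^2|$. So they determine $\Phi(p)$ up to the transposition $\pi$ of its first and last coordinates.

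We claim that $\pi\Phi(p)\notin\Phi(P_d)$ for generic $p\in P_d$. Suppose not. Then $\pi\Phi(p)\in\Phi(P_d)$ for all $p$ in some open set. Such pairs $(p,p^*)$ are Zariski dense in $P_d^2$, so $\pi$ preserves the variety $Y=\overline{\Psi(P_d^2)}$.

The variety $Y$ is also preserved by $\Delta_\lambda=\operatorname{diag}(\lambda^k)_{k=0}^{2d}$. Hence it is preserved by
$$\pi\Delta_\lambda\pi\Delta_\lambda^{-1}=\operatorname{diag}(\lambda^{2d},1,\dots,1,\lambda^{-2d}).$$
So the vector $(\Psi_0,0,\dots,0,-\Psi_{2d})$ lies in the image of $d\Psi$ at general points. By continuity of minors, it does so at every point outside $D$.

Apply this at $(p,q)$, with $q$ as in Section 3.1 and $p$ general. Normalize $\upsilon_0=\upsilon_1=0$. As before, the rows $2\le k\le d$ force $\upsilon=0$. After rescaling, we obtain $\xi\in P_d$ with
$$[z^0](p\xi)=a_0^2,\quad[z^1](p\xi)=0,\quad[z^k](p\xi)=0\ \ (d<k<2d),\quad[z^{2d}](p\xi)=-a_d^2.$$
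The first two equations give $\xi_1=-a_1$. The equations with $k\ge d+2$ give $\xi_d=-a_d$, and they express $\xi_2,\dots,\xi_{d-1}$ in terms of $a_2,\dots,a_d$. The equation with $k=d+1$ then says that $2a_1a_d$ is a function of $a_2,\dots,a_d$ alone. This is false for general $p$, which proves the claim.

By the claim and Theorem 1, the unordered pair $\{\Phi(p),\pi\Phi(p)\}$ determines $G_{\rm band}\,p$ outside a $G_{\rm band}$-invariant semialgebraic set with empty interior.

Let $A\subset P_d$ be the real subspace where $a_0$ and $a_d$ are real. The $G_{\rm band}$-translates of any nonempty open subset of $A$ cover a set with nonempty interior in $P_d$. So the exceptional set meets $A$ in a set with empty interior in $A$.

Finally, suppose that $p$ and $\alpha p(\beta z)$ both lie in $A$, with $a_0a_d\ne0$. Then $\alpha=\pm1$ and $\beta^N=1$. The remaining ambiguities are therefore sign, cyclic shift and reflection. ∎
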